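\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}

\title{A greedy proof of a theorem of Bowler and Pitz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show by one greedy recursion and the pigeonhole principle that the
Bowler--Pitz graph, which has no uncountable, infinitely connected subgraph,
is uncountably chromatic.
\end{abstract}

\maketitle

\section{Introduction}

Does uncountable chromatic number force a subgraph that is both uncountably
chromatic and infinitely connected? This problem was posed by Erd\H{o}s and
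Hajnal in 1985 \cite{EH}. Komj\'ath showed that consistently it does not
\cite{K88}, and later that consistently it does not even force an uncountable,
infinitely connected subgraph \cite{K13}. Soukup \cite{S} settled the problem
in ZFC in 2015, with an $\aleph_1$-chromatic graph in which no uncountably many
vertices are pairwise joined by infinitely many independent paths. Bowler and
Pitz \cite{BP} then found an explicit graph with the same properties.

Most of the work in \cite{BP} goes into the lower bound for the chromatic
number. It uses two auxiliary notions of extension, a claim about them that is
proved by building an infinite clique, and a second infinite clique built by
applying the claim repeatedly. Here we give a simpler proof for the same graph:
from any colouring with countably many colours we read off a single sequence,
and a finite count finds a monochromatic edge among its initial segments.

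\section{The example}

Throughout, $\NN$ is the set of positive integers. Let $T$ consist of the
injective sequences $t\colon\alpha\to\NN$, with $\alpha<\omega_1$, that omit
infinitely many numbers. The graph $\mathbf G$ has vertex set $T$, and its edges
join a sequence $t\in T$ to those of its proper initial segments $t\rest\beta$
for which
\[
  t(\beta)\le t(\gamma)\quad\text{for all }\gamma\in\dom(t)
  \text{ with }\gamma\ge\beta. \tag{$*$}
\]
This is exactly the graph of \cite{BP}, where the set of these initial segments
is called $A_t^\star$.

\begin{thm}[Bowler and Pitz]
The chromatic number of $\mathbf G$ is $\aleph_1$, and among any uncountably
many vertices there are two between which $\mathbf G$ has only finitely many
independent paths.
\end{thm}

\section{The proof}

We begin with the assertion about paths, for which we follow \cite{BP}. Every
chain of sequences in $T$ is countable, because its union is an injective
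sequence in $\NN$. Hence among uncountably many vertices there are two, $t$ and
$t'$, such that $t(\alpha)\ne t'(\alpha)$ for some $\alpha$ in both domains. The
set $U$ of vertices that begin with $t\rest(\alpha+1)$ contains $t$ but not
$t'$. If $u\in U$ has a neighbour outside $U$, this neighbour has the form
$u\rest\beta=t\rest\beta$ with $\beta\le\alpha$, so by $(*)$ it lies in
\[
  S=\{\,t\rest\beta : \beta\le\alpha,\ t(\beta)\le t(\alpha)\,\}.
\]
Thus every $t$--$t'$ path meets $S$. As $S$ contains neither $t$ nor $t'$,
there are at most $|S|\le t(\alpha)$ independent such paths.

\medskip
We turn to the chromatic number. Adjacent sequences differ in length, so
$\chi(\mathbf G)\le\aleph_1$. Given any map $c\colon T\to\NN$, we now find a
monochromatic edge.

Call the intervals $I_n=\{2^n,\dots,2^{n+1}-1\}$, for $n\in\NN$, \emph{blocks}.
Define an injective sequence $t$ recursively by
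\[
  t(\alpha)=\text{the least element of }I_{c(t\rest\alpha)}
  \text{ not used by }t\rest\alpha,
\]
stopping as soon as some block is used up. Until then $t\rest\alpha$ omits a
number from every block, so $t\rest\alpha\in T$ and $t(\alpha)$ is well defined.
Since $\omega_1$ does not inject into $\NN$, some block $I_n$ does get used up.

Between the $2^n$ positions at which $t$ takes its values in $I_n$ there are
$2^n-1$ (possibly empty) gaps. The earlier blocks contain only $2^n-2$ numbers,
each used at most once. So one of the gaps, say that between the positions
$\beta<\beta'$, contains only values from later blocks. These exceed
$t(\beta)$, so $t\rest\beta$ and $t\rest\beta'$ are adjacent by $(*)$. Both have
colour $n$, because $t(\beta),t(\beta')\in I_n$. \qed

\section{Remarks}

(1) Letting the colour of a sequence determine its next term is the classical
diagonal argument for showing that a tree is not a countable union of
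antichains, which goes back to Kurepa \cite{Ku}. The count of gaps is familiar
from ordered colourings, or vertex rankings, of finite paths; see \cite{KMS} for
this notion. Bowler and Pitz trace the idea behind the rule $(*)$ to Diestel and
Leader \cite{DL}.

(2) If we allow a different graph, the blocks can be dropped, and the proof
works for every infinite regular cardinal $\kappa$. Take as vertices the
sequences $t\colon\alpha\to\kappa$, with $\alpha<\kappa^+$, that use each value
fewer than $\kappa$ times, and define edges by $(*)$. \emph{This graph has
chromatic number $\kappa^+$, and any $\kappa^+$ of its vertices include two that
are separated by fewer than $\kappa$ other vertices.}

Indeed, every sequence $\kappa^+\to\kappa$ has a proper initial segment that
uses some value $\kappa$ times. So there is no chain of $\kappa^+$ vertices, and
we obtain a separator $S$ as before, with $|S|<\kappa$ by regularity. Colouring
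by length uses $\kappa^+$ colours. Given a colouring $c$ with values in
$\kappa$, put $t(\alpha)=c(t\rest\alpha)$ until some value has been used
$\kappa$ times, and let $\xi$ be the least such value. The smaller values occupy
fewer than $\kappa$ positions, so none of them lies between some two consecutive
occurrences $\beta<\beta'$ of $\xi$. Then $t\rest\beta$ and $t\rest\beta'$ are
adjacent and have colour $\xi$.

(3) Our argument does not answer the question recorded in \cite{BP} of whether
uncountable chromatic number forces a countable infinitely connected subgraph:
in $\mathbf G$, the sequences $(1,2,\dots,n)$ form an infinite clique.

\end{document}
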